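\documentclass[aps,pre,amsmath,amssymb,reprint]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{First Passage Times for Variable-Order Time-Fractional Diffusion\\ in Unbounded and Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the long-time first passage time (FPT) distribution of variable-order time-fractional diffusion in open geometries of any dimension $d$.
On a bounded interval, Li and Han found the survival probability $\Psi(t)\sim Ct^{-\alpha_*}(\ln t)^{-\nu}$, with $\alpha_*$ the minimum of the fractional exponent $\alpha(x)$.
For an arbitrary domain and a periodic or finite-range random exponent, we prove that $\Psi$ is a homogenized term plus a local trapping term, with an error smaller than the former by a power of $t$.
Their competition produces a transition, controlled by the tail $r^{-\kappa}$ of the Brownian FPT in the same domain.
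For $0<\kappa<1$, almost every sample obeys $\Psi\sim Ct^{-\kappa\alpha_*}(\ln t)^{-\kappa\nu}$.
For $\kappa=1$, a random medium has logarithmic exponent $\nu-1$.
For $\kappa>1$, in a cone or around a spherical target with independent random cells, self-averaging fails: the logarithmic exponent is $\nu/\sigma$ with $\sigma=d/(d+2\kappa-2)$, and the amplitude has a one-sided stable limit law of index $\sigma$.
The transition occurs at the right angle for a wedge and at $d=4$ for a target.
On the half-line we also determine $\Psi$, up to constant factors, without any structural assumption on $\alpha(x)$.
\end{abstract}

\maketitle

\section{Introduction}

Subdiffusion, in which the mean square displacement grows as $t^\alpha$ with $0<\alpha<1$, is observed in amorphous solids, porous materials and living cells \cite{metzler,waigh}.
These media are heterogeneous, and the exponent can change from place to place.
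A continuous time random walk with position-dependent waiting times then has the continuum limit \cite{chechkin05,falconer,straka}
\begin{equation}
\partial_tp(x,t)=\Delta\big[\mathcal D_t^{1-\alpha(x)}p(x,t)\big],
\label{eq:model}
\end{equation}
where $p$ is the probability density and $\mathcal D_t$ is the Riemann-Liouville derivative.
Units are chosen so that the generalized diffusion coefficient is one; in the notation of \cite{lihan}, time is measured in units of $\tau$ and length in units of $a/\sqrt2$.

We pose \eqref{eq:model} in a connected open set $\Omega\subset\R^d$ with an absorbing boundary and $p(x,0)=\delta(x-x_0)$.
Throughout, $\alpha$ is a measurable function on $\R^d$ with $0<\alpha_-\le\alpha(x)\le\alpha_+<1$.
Writing $\hat p(x,s)$ for the Laplace transform and $F=s^{1-\alpha(x)}\hat p$, we have
\begin{equation}
-\Delta F+s^{\alpha(x)}F=\delta(x-x_0),\qquad F|_{\partial\Omega}=0 .
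\label{eq:F}
\end{equation}

Earlier analyses of \eqref{eq:model} concern aggregation at the minima of $\alpha$ \cite{falconer,fedotovhan,savov}, exactly solvable profiles \cite{roth}, well-posedness and decay estimates \cite{ksy,kss}, and recovery of $\alpha$ from boundary data \cite{hjk}.
First passage tails are known when the waiting times are the same everywhere \cite{yuste,ascione}, and sample-dependent FPT statistics have been studied in finite quenched trap models \cite{luo,akimoto}.
The closest work is that of Li and Han \cite{lihan}.
For a smooth exponent on an interval with one absorbing and one reflecting end, they derived the survival probability
\begin{equation}
\Psi(t)\sim C\,t^{-\alpha_*}(\ln t)^{-\nu},
\label{eq:LH}
\end{equation}
where $\alpha_*=\min\alpha$ and $\nu$ depends on the position and order of the minimum.

Their argument linearizes \eqref{eq:F} in $s^{\alpha(x)}$ and expands about the minimizing point.
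The first step is unavailable when Brownian motion has an infinite mean FPT, as it does on a half-line.
The second is unavailable in an unbounded disordered medium, which contains ever deeper traps and may have no minimizing point.
To our knowledge, the FPT tail of \eqref{eq:model} has not been determined in either situation.

In this paper we treat both.
The central result is the decomposition \eqref{eq:main}, which holds in every domain.
Let the Brownian FPT have a tail proportional to $r^{-\kappa}$, and let the volume fraction on which $\alpha\le\alpha_*+v$ be proportional to $v^\nu$ for small $v$.
We find three regimes,
\begin{equation}
\Psi(t)\sim C\times
\begin{cases}
t^{-\kappa\alpha_*}(\ln t)^{-\kappa\nu}, & 0<\kappa<1,\\
t^{-\alpha_*}(\ln t)^{1-\nu}, & \kappa=1,\\
Z_\sigma\,t^{-\alpha_*}(\ln t)^{-\nu/\sigma}, & \kappa>1,
\end{cases}
\label{eq:three}
\end{equation}
with explicit constants $C$.
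The first line holds for every periodic medium and almost every sample of a finite-range random medium.
The second holds in probability for such random media.
The third holds in distribution for independent random cells, in cones and outside a sphere, with $Z_\sigma$ a one-sided stable variable of index $\sigma=d/(d+2\kappa-2)$.
In that regime we also prove that almost every sample violates \eqref{eq:LH}, whatever constant and logarithmic exponent are chosen.

\section{The underlying time-changed Brownian motion}
\label{sec:bm}

We use the path description of \eqref{eq:model} developed in \cite{straka,savov}.
Let $B_r$ be Brownian motion with generator $\Delta$ started at $x_0$, and let $\zeta$ be its exit time from $\Omega$.
We assume $P(\zeta<\infty)>0$.
Given the path, the walker makes pauses that form a Poisson process.
Pauses longer than $t$ occur at rate $k_{\alpha(B_r)}(t)$ per unit of operational time $r$, where
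\begin{equation}
k_\beta(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)}\le t^{-\beta}.
\end{equation}
The FPT $T$ is the total length of the pauses made before $\zeta$.
Its conditional Laplace transform is $e^{-A(s)}$, where
\begin{equation}
A_r(s)=\int_0^r s^{\alpha(B_u)}\,du,\qquad A(s)=A_\zeta(s).
\end{equation}
This agrees with \eqref{eq:F}, since by the Feynman-Kac formula $s\int\hat p\,dx=\int s^{\alpha}F\,dx$ is the mean of $\int_0^\zeta s^{\alpha(B_r)}e^{-A_r(s)}dr=1-e^{-A(s)}$.

To include targets that may never be found, we set
\begin{equation}
\Psi(t)=P(t<T<\infty),\qquad S(r)=P(r<\zeta<\infty).
\end{equation}
When absorption is certain, $\Psi(t)=\int p\,dx$.
Let $\langle Y\rangle$ be the path average of $Y\mathbf 1_{\{\zeta<\infty\}}$.
Then
\begin{equation}
s\hat\Psi(s)=\big\langle 1-e^{-A(s)}\big\rangle .
\label{eq:FK}
\end{equation}
The symbols $\E$ and $\mathbb P$ are reserved for the disorder.

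The geometry enters through the occupation densities $g_R$, defined by
\begin{equation}
\Big\langle\int_0^{\min(\zeta,R)}f(B_r)\,dr\Big\rangle=\int f(x)g_R(x)\,dx .
\end{equation}
They vanish outside $\Omega$ and satisfy $\int g_R\,dx=\int_0^RS(r)\,dr$.
By the Markov property, $g:=g_\infty$ equals $G(x_0,x)h(x)$, where $G$ is the Green function of $-\Delta$ in $\Omega$ and $h(x)$ is the probability of absorption from $x$.

\section{First passage times in arbitrary domains}

We invert \eqref{eq:FK} on a Hankel contour, as is usual for fractional equations \cite{ksy}.
Fix $\vartheta\in(\pi/2,\pi)$ with $\vartheta\alpha_+<\pi/2$ and put $c_0=\cos(\vartheta\alpha_+)>0$.
Let $\mathcal C$ consist of the arc $|z|=1$, $|\arg z|\le\vartheta$ and the rays $|z|\ge1$, $\arg z=\pm\vartheta$, oriented upwards.
For $z\in\mathcal C$ and $\beta\in[\alpha_-,\alpha_+]$,
\begin{equation}
c_0t^{-\beta}\le\re\,(z/t)^\beta\le|(z/t)^\beta|\le|z|\,t^{-\beta}.
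\label{eq:sector}
\end{equation}
The right side of \eqref{eq:FK} is analytic and bounded by $2$ in a sector containing $|\arg s|\le\vartheta$.
Deforming the Bromwich line therefore gives
\begin{equation}
\Psi(t)=\mathcal I\big[\langle1-e^{-A(z/t)}\rangle\big],\quad
\mathcal I[f]=\frac1{2\pi i}\int_{\mathcal C}e^zf(z)\frac{dz}z .
\label{eq:contour}
\end{equation}
Hankel's formula reads $\mathcal I[(z/t)^\beta]=k_\beta(t)$.
We shall repeatedly use that, for $\re y\ge0$,
\begin{equation}
|1-e^{-y}|\le\min(2,|y|),\qquad|1-e^{-y}-y|\le\tfrac12|y|^2 .
\label{eq:elem}
\end{equation}

Equations \eqref{eq:sector}--\eqref{eq:elem} bound $\Psi(t)$ above by a multiple of $\langle\min(1,A(1/t))\rangle$.
Conversely, $T>t$ as soon as one pause is longer than $t$.
Given the path, the number of such pauses is Poisson with mean at least $A(1/t)/\Gamma(1-\alpha_+)$.
Hence, for all $t>0$,
\begin{equation}
\Psi(t)\asymp\big\langle\min(1,A(1/t))\big\rangle ,
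\label{eq:two}
\end{equation}
meaning that the ratio lies between positive constants that depend only on $\alpha_+$.

\subsection{Finite Brownian moments}

We begin with a time-domain form of the linearization in \cite{lihan}, which we need later.
Suppose that $\langle\zeta^{1+\delta}\rangle<\infty$ for some $\delta\in(0,1]$ and that $\alpha\ge\alpha_*$ almost everywhere in $\Omega$.
By \eqref{eq:elem}, $|1-e^{-y}-y|\le2|y|^{1+\delta}$ when $\re y\ge0$, and by \eqref{eq:sector}, $|A(z/t)|\le|z|\zeta t^{-\alpha_*}$ for $t\ge1$.
Substituting in \eqref{eq:contour} yields, for all $t\ge1$,
\begin{equation}
\begin{gathered}
|\Psi(t)-\Lambda(t)|\le C\langle\zeta^{1+\delta}\rangle\,t^{-(1+\delta)\alpha_*},\\
\Lambda(t):=\int g(x)\,k_{\alpha(x)}(t)\,dx ,
\end{gathered}
\label{eq:linear}
\end{equation}
where $C$ depends only on $\alpha_+$.
If $\alpha_*$ is the essential infimum of $\alpha$ on $\Omega$, then $\Lambda=t^{-\alpha_*+o(1)}$, so the relative error is a negative power of $t$.

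The argument is unchanged if part of the boundary reflects.
On the interval of \cite{lihan} we have $\delta=1$ and $g(x)=\min(x,x_0)$, and Laplace's method applied to $\Lambda$ returns each case of \eqref{eq:LH}.

\subsection{Statistically uniform exponents}
\label{sec:main}

Let $\mu$ be a probability measure on $[\alpha_-,\alpha_+]$, with distribution function $M$, and let $\alpha_*$ be the lowest point of its support.
For a cube $Q$, let $M_Q(\beta)$ be the fraction of $Q$ on which $\alpha\le\beta$.
We call $\alpha$ \emph{statistically uniform} if $\alpha\ge\alpha_*$ almost everywhere and the following holds for some $\gamma\in(0,1]$.
For every $N$ and all sufficiently large integers $\ell$, each cube $Q$ of the grid $\ell\mathbb Z^d$ that meets the ball $|x-x_0|\le\ell^N$ satisfies
\begin{equation}
\int_0^1|M_Q(\beta)-M(\beta)|\,d\beta\le\ell^{-\gamma}.
\label{eq:H}
\end{equation}

Every periodic exponent has this property.
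So does almost every sample of a \emph{random medium}, by which we mean a jointly measurable field with a finite range of dependence such that each $\alpha(x)$ has law $\mu$.
Both facts are proved in the Appendix.

Define
\begin{equation}
\Phi(s)=\int s^\beta\mu(d\beta),\quad\phi=\Phi(1/t),\quad\bar k=\int k_\beta(t)\,\mu(d\beta).
\end{equation}
As $s\to0$, the measure $s^\beta\mu(d\beta)/\Phi(s)$ concentrates at $\alpha_*$.
Thus $\Phi$ is regularly varying with index $\alpha_*$, $\phi=t^{-\alpha_*+o(1)}$ and $\bar k\sim\phi/\Gamma(1-\alpha_*)$.

Let $\Psi_\mu$ be the survival probability when pauses longer than $t$ occur at rate $\bar k$ everywhere.
This is the distributed-order model of \cite{chechkin02}, and
\begin{equation}
s\hat\Psi_\mu(s)=\big\langle1-e^{-\zeta\Phi(s)}\big\rangle .
\label{eq:hom}
\end{equation}
Equations \eqref{eq:contour} and \eqref{eq:two} hold for $\Psi_\mu$ with $A$ replaced by $\zeta\Phi$.
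In particular, for $t\ge1$,
\begin{equation}
\Psi_\mu(t)\asymp\langle\min(1,\zeta\phi)\rangle\ge\phi\,\langle\min(1,\zeta)\rangle .
\label{eq:homlower}
\end{equation}

Now choose
\begin{equation}
0<\eta<\frac{\alpha_*}2,\quad R=t^\eta,\quad0<\epsilon<\min\Big(\frac{\gamma\eta}7,\alpha_*-2\eta\Big).
\label{eq:param}
\end{equation}
Paths that last longer than $R$ average the medium.
Precisely, the Appendix shows that for large $t$ and each $z\in\mathcal C$ with $|z|\le\ln^2t$,
\begin{equation}
|A_r(z/t)-r\Phi(z/t)|\le t^{-\epsilon}r\phi\quad\text{for all }r\in[R,t^2],
\label{eq:LLN}
\end{equation}
except on a set of paths whose probability decays faster than every power of $t$, uniformly in $z$.

Paths that last less than $R$ need not average the medium, but they can be linearized.
To combine the two descriptions, put $s=z/t$, $\zeta_R=\min(\zeta,R)$ and
\begin{equation}
D=e^{-\zeta\Phi(s)}-e^{-A(s)}-\big[A_{\zeta_R}(s)-\zeta_R\Phi(s)\big].
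\label{eq:D}
\end{equation}
By \eqref{eq:contour} and Hankel's formula,
\begin{equation}
\mathcal I[\langle D\rangle]=\Psi-\Psi_\mu-\int g_R(x)\big[k_{\alpha(x)}(t)-\bar k\big]dx .
\end{equation}
Since $Rt^{-\alpha_*}\le1$, we always have $|D|\le4|z|$.
The part $|z|>\ln^2t$ of the contour and the exceptional paths in \eqref{eq:LLN} therefore contribute less than any power of $t$.
For the remaining $z$ and paths there are three cases.

(i) If $\zeta\le R$, the second inequality in \eqref{eq:elem}, applied to both exponentials, gives
\[
|D|\le(|z|Rt^{-\alpha_*})^2\le t^{2\eta-2\alpha_*}\ln^4t\le t^{-\epsilon}\phi .
\]

(ii) If $R<\zeta\le t^2$, then \eqref{eq:sector} and \eqref{eq:LLN} show that $\zeta\Phi(s)$ and $A(s)$ both have real part at least $c_0\zeta\phi/2$.
Using \eqref{eq:LLN} at $r=\zeta$ and $r=R$, together with $R\phi\le1$,
\[
|D|\le t^{-\epsilon}\zeta\phi\,e^{-c_0\zeta\phi/2}+t^{-\epsilon}R\phi\le Ct^{-\epsilon}\min(1,\zeta\phi).
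\]

(iii) If $\zeta>t^2$, both exponentials in \eqref{eq:D} have modulus at most $e^{-c_0t}$, and the bracket is bounded as in (ii).

Averaging over paths and using \eqref{eq:homlower}, we arrive at
\begin{equation}
\begin{split}
\Psi(t)={}&\Psi_\mu(t)+\int g_R(x)\big[k_{\alpha(x)}(t)-\bar k\big]dx\\
&+O\big(t^{-\epsilon}\Psi_\mu(t)\big).
\end{split}
\label{eq:main}
\end{equation}
This holds for every statistically uniform exponent and every choice \eqref{eq:param}.
It requires no regularity of $\alpha$ or $\partial\Omega$ and no assumption on the form of $S$.
We call the integral the trapping term.
It is the only one of the two explicit terms that depends on how the values of $\alpha$ are arranged in space.

To display logarithmic exponents we shall sometimes assume that, for some $c_\mu>0$ and $\nu\ge0$,
\begin{equation}
M(\alpha_*+v)\sim\frac{c_\mu v^\nu}{\Gamma(1+\nu)}\quad(v\downarrow0),
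\label{eq:edge}
\end{equation}
which implies $\phi\sim c_\mu t^{-\alpha_*}(\ln t)^{-\nu}$.
A periodic profile has $\nu=d/2$ if its minima are nondegenerate.
In one dimension, minima of order $k$ give $\nu=1/k$, the interior value found in \cite{lihan}.

\subsection{Heavy Brownian tail}

Suppose that $\alpha$ is statistically uniform and $S(r)\ge r^{-\kappa+o(1)}$ for some $\kappa\in[0,1)$.
By \eqref{eq:homlower}, $\Psi_\mu\ge cS(1/\phi)\ge t^{-\kappa\alpha_*+o(1)}$.
The trapping term is at most $Rt^{-\alpha_*}$ in modulus.
Taking $\eta<(1-\kappa)\alpha_*$ in \eqref{eq:main} gives, for some $\epsilon'>0$,
\begin{equation}
\Psi(t)=\Psi_\mu(t)\big[1+O(t^{-\epsilon'})\big].
\label{eq:self}
\end{equation}

Let $S$ now be regularly varying with index $-\kappa$.
We use Karamata's theorem in the following form \cite[Sec.~XIII.5]{feller}: if $f$ is monotone and $0\le\theta<1$, then $f$ is regularly varying at infinity with index $-\theta$ exactly when $s\hat f(s)$ is regularly varying at zero with index $\theta$, and in that case $s\hat f(s)\sim\Gamma(1-\theta)f(1/s)$.
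Equation \eqref{eq:hom} says that $s\hat\Psi_\mu(s)=\Phi(s)\hat S(\Phi(s))$.
Applying the theorem to $S$ and then to $\Psi_\mu$ yields
\begin{equation}
\Psi(t)\sim\frac{\Gamma(1-\kappa)}{\Gamma(1-\kappa\alpha_*)}\,S(1/\phi).
\label{eq:heavy}
\end{equation}
If $S(r)\sim S_0r^{-\kappa}$ with $\kappa>0$ and \eqref{eq:edge} holds, this is the first line of \eqref{eq:three}, with $C=S_0c_\mu^\kappa\Gamma(1-\kappa)/\Gamma(1-\kappa\alpha_*)$.
In a random medium it holds almost surely, and $C$ does not depend on the sample.

\subsection{Marginal Brownian tail}

Suppose that $S(r)\sim S_0/r$ and that the medium is random.
Then $\hat S(y)\sim S_0\ln(1/y)$ as $y\to0$, so Karamata's theorem gives $\Psi_\mu\sim S_0\alpha_*\bar k\ln t$.
Also $\int g_R\,dx\sim S_0\eta\ln t$.
Since $\E k_{\alpha(x)}(t)=\bar k$ at every point,
\begin{equation}
\E\Big|\int g_R\,[k_{\alpha(x)}-\bar k]\,dx\Big|\le2\bar k\int g_R\,dx\sim\frac{2\eta}{\alpha_*}\Psi_\mu .
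\end{equation}
The remainder in \eqref{eq:main} is almost surely $o(\Psi_\mu)$.
Markov's inequality therefore gives, for any $u>0$,
\[
\limsup_{t\to\infty}\mathbb P\big(|\Psi/\Psi_\mu-1|>u\big)\le\frac{4\eta}{u\alpha_*}.
\]
The left side does not involve $\eta$, which may be arbitrarily small.
Hence
\begin{equation}
\frac{\Psi(t)}{\phi\ln t}\longrightarrow\frac{S_0\alpha_*}{\Gamma(1-\alpha_*)}\quad\text{in probability}.
\label{eq:marginal}
\end{equation}
Under \eqref{eq:edge}, this is the second line of \eqref{eq:three}.

\subsection{Light Brownian tail}
\label{sec:light}

Suppose that $\langle\zeta^{1+\delta}\rangle<\infty$ for some $\delta\in(0,1]$ and that, uniformly as $|x|\to\infty$,
\begin{equation}
g(x)=|x|^{-b}\big[w(x/|x|)+o(1)\big],\qquad b>d,
\label{eq:gtail}
\end{equation}
where $w$ is continuous and not identically zero.
Let $\alpha$ take independent values $\alpha_j$ on the cells $j+[0,1)^d$, $j\in\mathbb Z^d$, with a common law $\mu$ that satisfies \eqref{eq:edge} with $\nu>0$.
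The error in \eqref{eq:linear} is uniform over samples and smaller than $t^{-\alpha_*}$ by a power of $t$, so it suffices to study $\Lambda$.

Put $\sigma=d/b$, $\lambda=\ln t$ and $u_j=\alpha_j-\alpha_*$.
The cells that matter have $u_j$ of order $1/\lambda$, and the nearest of them lie at a distance of order $\rho=\lambda^{\nu/d}$.
We therefore consider
\begin{equation}
X_t:=\Gamma(1-\alpha_*)\,t^{\alpha_*}\lambda^{\nu/\sigma}\Lambda(t)=\rho^b\sum_jg_jY_j ,
\label{eq:X}
\end{equation}
where $g_j$ is the integral of $g$ over cell $j$ and
\[
Y_j=e^{-\lambda u_j}\frac{\Gamma(1-\alpha_*)}{\Gamma(1-\alpha_j)}\le e^{-\lambda u_j}.
\]
Since $g$ is integrable, \eqref{eq:gtail} gives $g_j\le C(1+|j|)^{-b}$.
With $\Pi(y)=\E[1-e^{-yY_0}]$, independence implies
\begin{equation}
\E e^{-\xi X_t}=\prod_j\big[1-\Pi(\xi\rho^bg_j)\big],\qquad\xi>0 .
\label{eq:product}
\end{equation}

We need two properties of $\Pi$.
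First, $1-e^{-y}\le y^q$ for $0<q\le1$, so \eqref{eq:edge} gives
\begin{equation}
\Pi(y)\le y^q\,\E e^{-q\lambda u_0}\le C_q\,y^q\lambda^{-\nu}.
\label{eq:Pibound}
\end{equation}
Second, if $y_t\to y$ as $t\to\infty$, then
\begin{equation}
\lambda^\nu\Pi(y_t)\to\frac{c_\mu}{\Gamma(\nu)}\int_0^\infty\big(1-e^{-ye^{-v}}\big)v^{\nu-1}dv .
\label{eq:Pilimit}
\end{equation}
Indeed, $\lambda^\nu\mathbb P(\lambda u_0\le v)$ converges to $c_\mu v^\nu/\Gamma(1+\nu)$ and is at most $Cv^\nu$.
As a function of $v=\lambda u_0$, the quantity $1-e^{-y_tY_0}$ converges uniformly on bounded intervals and is at most $Ce^{-v}$.

Because $\rho^d=\lambda^\nu$,
\begin{equation}
\sum_j\Pi(\xi\rho^bg_j)=\int_{\R^d}\lambda^\nu\,\Pi\big(\xi\rho^bg_{\lfloor\rho x\rfloor}\big)\,dx .
\label{eq:riemann}
\end{equation}
Here $\rho^bg_{\lfloor\rho x\rfloor}$ is at most $C|x|^{-b}$ and converges to $|x|^{-b}w(x/|x|)$ for $x\ne0$.
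By \eqref{eq:Pibound} with $q=\sigma/2$ and $q=1$, the integrand is at most $C\min(|x|^{-d/2},|x|^{-b})$, which is integrable.
We may thus pass to the limit using \eqref{eq:Pilimit}.
The radial integral is
\[
\int_0^\infty\big(1-e^{-y\varrho^{-b}}\big)\varrho^{d-1}d\varrho=\frac{\Gamma(1-\sigma)}d\,y^\sigma ,
\]
and the remaining integral over $v$ is $\Gamma(\nu)\sigma^{-\nu}$.
So \eqref{eq:riemann} converges to $K\xi^\sigma$, where
\begin{equation}
K=\frac{c_\mu\Gamma(1-\sigma)}{d\,\sigma^\nu}\int_{|\omega|=1}w(\omega)^\sigma d\omega .
\end{equation}

The largest term of the sum is at most $C\rho^{-d/2}$, by \eqref{eq:Pibound} with $q=\sigma/2$.
The product \eqref{eq:product} therefore converges to $e^{-K\xi^\sigma}$.
By the continuity theorem for Laplace transforms and \eqref{eq:linear},
\begin{equation}
t^{\alpha_*}(\ln t)^{\nu/\sigma}\,\Psi(t)\longrightarrow\frac{K^{1/\sigma}}{\Gamma(1-\alpha_*)}\,Z_\sigma
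\label{eq:stable}
\end{equation}
in distribution, where $\E e^{-\xi Z_\sigma}=e^{-\xi^\sigma}$.
The mechanism, a power-law kernel summed over sparse random sources, is the one behind Holtsmark's distribution \cite{chandra}.

The disorder average behaves differently.
From \eqref{eq:linear},
\begin{equation}
\E\Psi(t)\sim\langle\zeta\rangle\bar k\sim\frac{c_\mu\langle\zeta\rangle}{\Gamma(1-\alpha_*)}\,t^{-\alpha_*}(\ln t)^{-\nu}.
\label{eq:annealed}
\end{equation}
It exceeds the value in a typical sample by a factor of order $(\ln t)^{\nu(1/\sigma-1)}$.

Finally, consider one fixed sample.
Almost surely every $u_j$ is positive, so each individual term of \eqref{eq:X} tends to zero.
By Kolmogorov's zero-one law, the upper and lower limits of $X_t$ are almost surely constant.
The law of $Z_\sigma$ charges every interval of $(0,\infty)$.
Fatou's lemma then shows that, for every $m>0$, the events $\limsup X_t\ge m$ and $\liminf X_t\le m$ have positive probability, and hence probability one.
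Almost surely, therefore,
\begin{equation}
\begin{split}
\liminf_{t\to\infty}t^{\alpha_*}(\ln t)^{\nu/\sigma}\Psi(t)&=0,\\
\limsup_{t\to\infty}t^{\alpha_*}(\ln t)^{\nu/\sigma}\Psi(t)&=\infty .
\end{split}
\label{eq:oscillate}
\end{equation}
This excludes $\Psi\sim Ct^{-\theta}(\ln t)^{-\nu'}$ for all $C>0$, $\theta$ and $\nu'$.

\subsection{Localized defects}

The preceding results can be combined with an arbitrary modification of the medium on a bounded set $U$.
Let two exponents $\alpha$ and $\alpha^0$ agree outside $U$ and be at least $\beta_*$ on $U$.
Write $A^0$ and $\Psi^0$ for the quantities belonging to $\alpha^0$.
Let $\tau_U$ be the operational time spent in $U$ before $\zeta$.
Since $\sup_x\int_UG(x,y)\,dy<\infty$ \cite{port}, Kac's moment formula shows that $\tau_U$ has moments of all orders.

At $s=z/t$ with $t\ge1$, the difference $W=A-A^0$ satisfies $|W|\le2|z|t^{-\beta_*}\tau_U$.
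The segment from $A^0$ to $A$ lies in the right half-plane, so by \eqref{eq:elem}
\[
|e^{-A^0}-e^{-A}-W|\le|W|^2+2|W|\min(1,|A^0|).
\]
Splitting at $\tau_U=t^{\beta_*/2}$ and using \eqref{eq:two},
\[
\langle\tau_U\min(1,|A^0|)\rangle\le C|z|\,t^{\beta_*/2}\Psi^0(t)+t^{-\beta_*}\langle\tau_U^3\rangle .
\]
Equation \eqref{eq:contour} now yields
\begin{equation}
\begin{split}
\Psi(t)={}&\Psi^0(t)+\int_Ug(x)\big[k_{\alpha(x)}(t)-k_{\alpha^0(x)}(t)\big]dx\\
&+O\big(t^{-\beta_*/2}\Psi^0(t)+t^{-2\beta_*}\big).
\end{split}
\label{eq:defect}
\end{equation}

\section{Examples}

\subsection{Cones and wedges}

Let $\Omega=\{\varrho\omega:\varrho>0,\ \omega\in\Sigma\}$, where $d\ge2$ and $\Sigma$ is a connected open subset of the unit sphere with smooth nonempty boundary.
Let $m_n$ be the orthonormal Dirichlet eigenfunctions of $\Sigma$, with eigenvalues $2\kappa_n(2\kappa_n+d-2)$, $0<\kappa_1<\kappa_2\le\dots$, and $m_1>0$.
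Absorption is certain, and $S(r)\sim S_0r^{-\kappa}$ with $\kappa=\kappa_1$ and $S_0>0$ \cite{deblassie,banuelos}.
Equations \eqref{eq:heavy} and \eqref{eq:marginal} thus cover $\kappa<1$ and $\kappa=1$.

For $\kappa>1$, the moment $\langle\zeta^{1+\delta}\rangle$ is finite when $\delta<\kappa-1$.
Separation of variables gives, for $x=|x|\omega$, $x_0=|x_0|\omega_0$ and $|x|>|x_0|$,
\begin{equation}
g(x)=\sum_{n\ge1}\frac{|x_0|^{2\kappa_n}\,m_n(\omega_0)m_n(\omega)}{(4\kappa_n+d-2)\,|x|^{2\kappa_n+d-2}} .
\end{equation}
The $\kappa_n$ grow as a power of $n$ and $\sup|m_n|$ grows at most polynomially, so the terms with $n\ge2$ are uniformly $o(|x|^{-(2\kappa+d-2)})$.
Hence \eqref{eq:gtail} holds with
\[
b=2\kappa+d-2,\qquad w(\omega)=\frac{|x_0|^{2\kappa}m_1(\omega_0)m_1(\omega)}{4\kappa+d-2},
\]
where $m_1$ is extended by zero.
Equation \eqref{eq:stable} becomes the third line of \eqref{eq:three}.

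A planar wedge of opening angle $\Theta$ has $\kappa=\pi/(2\Theta)$.
Wedges wider than a right angle are self-averaging, while acute wedges have a stable amplitude of index $\sigma=2\Theta/\pi$.
The logarithmic exponent is $\kappa\nu$ on both sides of the transition, but it drops to $\nu-1$ at the right angle itself.

\subsection{A spherical target}

Let $\Omega=\{|x|>a_0\}$.
For $d=2$, $S(r)\sim2\ln(|x_0|/a_0)/\ln r$, and for $d\ge3$,
\begin{equation}
S(r)\sim\frac{a_0^{d-2}\,[1-h(x_0)]}{\Gamma(d/2)\,(4r)^{\kappa}},\qquad\kappa=\frac{d-2}2,
\end{equation}
with $h(x)=(a_0/|x|)^{d-2}$ \cite{hamana}.
Equations \eqref{eq:heavy} and \eqref{eq:marginal} give
\begin{equation}
\Psi(t)\sim
\begin{cases}
\dfrac{2\ln(|x_0|/a_0)}{\alpha_*\ln t}, & d=2,\\[2ex]
\dfrac{a_0[1-h(x_0)]}{\Gamma(1-\alpha_*/2)}\,\sqrt\phi, & d=3,\\[2ex]
\dfrac{\alpha_*a_0^2[1-h(x_0)]}{4\,\Gamma(1-\alpha_*)}\,\phi\ln t, & d=4,
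\end{cases}
\end{equation}
the last line holding in probability for random media.

For $d\ge5$, write $G(x_0,x)=G_0(x_0-x)-\langle G_0(B_\zeta-x)\rangle$, where $G_0(x)=|x|^{2-d}/[(d-2)\Omega_d]$ and $\Omega_d$ is the area of the unit sphere.
Then $G(x_0,x)\sim[1-h(x_0)]G_0(x)$ as $|x|\to\infty$.
So \eqref{eq:gtail} holds with $b=2d-4=2\kappa+d-2$ and the constant
\[
w=\frac{a_0^{d-2}[1-h(x_0)]}{(d-2)\Omega_d}.
\]
For independent cells the amplitude is stable with index $\sigma=d/(2d-4)$.
Four is thus the critical dimension for self-averaging of the search time tail.

\subsection{The half-line}

Removing the reflecting wall of \cite{lihan} gives $\Omega=(0,\infty)$, $g(x)=\min(x,x_0)$ and $S(r)\sim x_0/\sqrt{\pi r}$.
For a statistically uniform exponent, \eqref{eq:heavy} reads $\Psi\sim x_0\sqrt\phi/\Gamma(1-\alpha_*/2)$.
For example, a profile of period $L$ with one quadratic minimum $x_*$ per period has
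\begin{equation}
\Psi(t)\sim\frac{x_0}{\Gamma(1-\alpha_*/2)}\Big(\frac{2\pi}{L^2\alpha''(x_*)}\Big)^{1/4}\frac{t^{-\alpha_*/2}}{(\ln t)^{1/4}} .
\end{equation}

If instead $\alpha$ is arbitrary on $[0,L]$ and equal to a constant $\alpha_\infty$ beyond it, \eqref{eq:defect} gives
\begin{equation}
\Psi(t)\sim\frac{x_0\,t^{-\alpha_\infty/2}}{\Gamma(1-\alpha_\infty/2)}+\int_0^L\min(x,x_0)\,k_{\alpha(x)}(t)\,dx .
\end{equation}
A law \eqref{eq:LH} with $\nu>0$ therefore survives the removal of the wall exactly when $\min\alpha<\alpha_\infty/2$.
Savov and Toaldo found the same threshold for aggregation on the whole line \cite{savov}.

We now drop all structural assumptions on $\alpha$, adapting a classical estimate for Krein strings \cite{kac}.
Fix $t$, and let $V(x)$ be the mean of $e^{-A(1/t)}$ for a path started at $x$.
By \eqref{eq:two}, $\Psi(t)\asymp1-V(x_0)$.
The identity $1-e^{-A}=\int_0^\zeta t^{-\alpha(B_r)}e^{-(A-A_r)}dr$ and the Markov property give
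\begin{equation}
1-V(x_0)=\int_0^\infty\min(x,x_0)\,t^{-\alpha(x)}V(x)\,dx .
\label{eq:string}
\end{equation}
Hence $1-V$ is concave and nondecreasing.
It vanishes at $0$ and tends to $1$ at infinity, because $t^{-\alpha(x)}$ is bounded below.
Define
\[
J(\ell)=\min(1,x_0/\ell)+\int_0^\ell\min(x,x_0)\,t^{-\alpha(x)}dx .
\]

A path reaches $[\ell,\infty)$ before absorption with probability $\min(1,x_0/\ell)$.
Bounding $1-e^{-A}$ by $1$ on these paths and by $A$ on the others gives $1-V(x_0)\le J(\ell)$ for every $\ell$.
Conversely, choose $\ell$ with $V(\ell)=1/2$.
Then $1-V(x_0)$ is at least half of the first term of $J(\ell)$, by concavity and monotonicity, and at least half of the second, by \eqref{eq:string}.
Thus, for every measurable exponent and all $t,x_0>0$,
\begin{equation}
\Psi(t)\asymp\inf_{\ell>0}J(\ell).
\label{eq:halfline}
\end{equation}

This determines the decay exponent.
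Let $\alpha_*$ be the essential infimum of $\alpha$ on $(0,\infty)$.
Suppose that, for each $\beta>\alpha_*$, the set $\{0<x\le\ell:\alpha(x)\le\beta\}$ has length $\ell^{\chi(\beta)+o(1)}$ as $\ell\to\infty$.
Put
\begin{equation}
\theta=\inf_{\beta>\alpha_*}\frac\beta{1+\chi(\beta)} .
\label{eq:theta}
\end{equation}
At $\ell=t^\theta$, the integral in $J$ is $t^{\sup_\beta[\theta\chi(\beta)-\beta]+o(1)}$.
The lower bound follows by restricting to one sublevel set, and the upper bound by partitioning the range of $\alpha$ into finitely many short intervals.
By \eqref{eq:theta}, the supremum equals $-\theta$.
Both terms of $J(t^\theta)$ are therefore $t^{-\theta+o(1)}$.
Since one decreases and the other increases with $\ell$,
\begin{equation}
\Psi(t)=t^{-\theta+o(1)} .
\end{equation}
Sparse traps produce every exponent between $\alpha_*/2$ and $\alpha_*$, provided $\alpha_+\ge2\alpha_*$.
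Some uniformity assumption is thus necessary for \eqref{eq:heavy}.

\section{Implications for parameter inference}

Li and Han estimate the two exponents in \eqref{eq:LH} by regression and propose the logarithm as a signature of a varying order \cite{lihan}.
In an open geometry, the interpretation of such a fit depends on $\kappa$.

For $0<\kappa<1$, the tail has the fitted form, but its exponents are $(\kappa\alpha_*,\kappa\nu)$.
Their ratio is independent of the geometry.
By \eqref{eq:self}, two media with the same $\mu$ have tails that agree up to a power-law relative error.

For $\kappa=1$, the signature can mislead in both directions.
A constant order gives $t^{-\alpha}\ln t$, whereas a random medium with $\nu=1$ gives a pure power law.

In the setting of Sec.~\ref{sec:light}, \eqref{eq:oscillate} shows that a single sample never settles into the fitted form.
The pair $(\alpha_*,\nu)$ appears instead in the average \eqref{eq:annealed} over samples.

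\section{Summary}

We have extended the FPT asymptotics of variable-order time-fractional diffusion from smooth exponents on an interval to measurable exponents in unbounded domains of any dimension.
For periodic and random media, \eqref{eq:main} separates the survival probability into a homogenized term and a trapping term.
When the Brownian tail is heavy, surviving walkers average the medium, and both the power and the logarithmic exponent are multiplied by $\kappa$.
When it is light, rare deep cells at a polylogarithmic distance dominate, the amplitude is stable distributed, and a new logarithmic exponent $\nu/\sigma$ appears.

The results have several restrictions.
The exponent must stay away from $0$ and $1$.
The marginal law \eqref{eq:marginal} is proved in probability and only for random media, and the stable law \eqref{eq:stable} only for independent cells.
Without uniformity, \eqref{eq:halfline} determines the half-line survival probability only up to constants.
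The pure logarithmic forms in \eqref{eq:three} are approached slowly, so \eqref{eq:linear} and \eqref{eq:self}, whose errors are powers of $t$, are the natural formulas to compare with data.
We have made no such numerical comparison.

\appendix*

\section{Averaging over the medium}

\emph{Statistical uniformity.}
If $\alpha$ is periodic, a cube of side $\ell$ is a union of period cells up to a volume fraction $O(1/\ell)$.
So \eqref{eq:H} holds with $\gamma=1/2$, where $\mu$ is the distribution of $\alpha$ over one cell.

In a random medium, $\alpha\ge\alpha_*$ almost everywhere with probability one, by Fubini's theorem.
The fraction $M_Q(\beta)$ is an average of $\ell^d$ variables in $[0,1]$, one for each unit cell, each with mean $M(\beta)$.
These split into a bounded number of classes of independent variables.
Hoeffding's inequality \cite{hoeffding}, applied to each class, gives
\[
\mathbb P\big(|M_Q(\beta)-M(\beta)|>\ell^{-1/3}\big)\le Ce^{-c\ell^{1/3}} .
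\]
We sum this over $\beta\in\{0,1/\ell,\dots,1\}$, over the polynomially many cubes in \eqref{eq:H}, and over $\ell$.
By the Borel-Cantelli lemma, almost surely none of these deviations occurs for large $\ell$, for each integer $N$.
Monotonicity of $M_Q$ and $M$ then bounds the integral in \eqref{eq:H} by $\ell^{-1/3}+\ell^{-1}$.
Thus $\gamma=1/4$ is admissible.

\emph{Proof of \eqref{eq:LLN}.}
Let $\ell=\lfloor R^{1/7}\rfloor$ and $s=z/t$, with $z\in\mathcal C$ and $|z|\le\ln^2t$.
For large $t$ and $\beta\in[\alpha_*,\alpha_+]$, both $2|s^\beta|$ and $|\partial_\beta s^\beta|$ are at most $\Xi:=2t^{-\alpha_*}\ln^3t$.
Define
\[
f(x)=\frac{s^{\alpha(x)}-\Phi(s)}{\Xi}
\]
on the cubes of $\ell\mathbb Z^d$ that meet the ball $|x-x_0|\le t^2$, and $f=0$ elsewhere.
Then $|f|\le1$ almost everywhere.
Integration by parts in $\beta$ and \eqref{eq:H} with $N>14/\eta$ show that the mean of $f$ over every grid cube has modulus at most $\ell^{-\gamma}$.

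We continue $B$ past $\zeta$ as a free Brownian motion.
It leaves the ball before time $t^2$ with probability at most $Ce^{-ct^2}$.
If it does not, then $A_r(s)-r\Phi(s)=\Xi\int_0^rf(B_u)\,du$ for all $r\le t^2$.

Let $\mathsf p_u$ be the free heat kernel.
On each cube $Q$, Poincar\'e's inequality bounds the $L^1$ distance between $\mathsf p_u(x-\cdot)$ and its mean by $C\ell\int_Q|\nabla\mathsf p_u(x-y)|\,dy$.
Since $\int|\nabla\mathsf p_u|=Cu^{-1/2}$, summing over cubes gives
\begin{equation}
\sup_x\Big|\int\mathsf p_u(x-y)f(y)\,dy\Big|\le\ell^{-\gamma}+\frac{C\ell}{\sqrt u}.
\label{eq:heat}
\end{equation}

Divide operational time into blocks of length $\ell^4$, and let $I_n$ be the integral of $f(B_u)$ over block $n$.
By the Markov property and \eqref{eq:heat}, the conditional mean of $I_n$ given the earlier blocks has modulus at most $\ell^4(\ell^{-\gamma}+C/\ell)\le C\ell^{4-\gamma}$.
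Subtracting these conditional means leaves a martingale $\mathcal M_n$ with increments bounded by $2\ell^4$.
Azuma's inequality \cite{azuma}, applied to the real and imaginary parts, gives
\[
P\big(|\mathcal M_n|>2n\ell^3\big)\le4e^{-n/(8\ell^2)} .
\]
The sum of these probabilities over $n\ge\ell^3$ is at most $C\ell^2e^{-\ell/8}$, which decays faster than every power of $t$.

Outside these events, take any $r\in[R,t^2]$.
Since $r\ge\ell^7$, the interval $[0,r]$ contains at least $\ell^3$ complete blocks, and the incomplete block contributes at most $\ell^4\le r/\ell^3$.
Therefore $|\int_0^rf(B_u)\,du|\le Cr\ell^{-\gamma}$.
Finally, $\Xi\,\ell^{-\gamma}=\phi\,t^{-\gamma\eta/7+o(1)}$ and $\epsilon<\gamma\eta/7$, which proves \eqref{eq:LLN}.

\begin{thebibliography}{99}
\bibitem{metzler} R. Metzler and J. Klafter, Phys. Rep. \textbf{339}, 1 (2000).
\bibitem{waigh} T. A. Waigh and N. Korabel, Rep. Prog. Phys. \textbf{86}, 126601 (2023).
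\bibitem{chechkin05} A. V. Chechkin, R. Gorenflo, and I. M. Sokolov, J. Phys. A \textbf{38}, L679 (2005).
\bibitem{falconer} S. Fedotov and S. Falconer, Phys. Rev. E \textbf{85}, 031132 (2012).
\bibitem{straka} P. Straka, Physica A \textbf{503}, 451 (2018).
\bibitem{lihan} W. Li and D. S. Han, First passage times for variable-order time-fractional diffusion, arXiv:2604.13852 (2026).
\bibitem{fedotovhan} S. Fedotov and D. Han, Phys. Rev. Lett. \textbf{123}, 050602 (2019).
\bibitem{savov} M. Savov and B. Toaldo, Semi-Markov processes, integro-differential equations and anomalous diffusion-aggregation, arXiv:1807.07060.
\bibitem{roth} P. Roth and I. M. Sokolov, Phys. Rev. E \textbf{102}, 012133 (2020).
\bibitem{ksy} Y. Kian, E. Soccorsi, and M. Yamamoto, Ann. Henri Poincar\'e \textbf{19}, 3855 (2018).
\bibitem{kss} Y. Kian, D. Sambou, and E. Soccorsi, Asymptotic estimates of solutions to time-fractional diffusion equations with space-dependent variable order, arXiv:1901.02958.
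\bibitem{hjk} J. Hong, B. Jin, and Y. Kian, Unique determination of variable order in subdiffusion from a single measurement, arXiv:2602.23037 (2026).
\bibitem{yuste} S. B. Yuste and K. Lindenberg, Phys. Rev. E \textbf{76}, 051114 (2007).
\bibitem{ascione} G. Ascione, E. Pirozzi, and B. Toaldo, On the exit time from open sets of some semi-Markov processes, arXiv:1709.06333.
\bibitem{luo} L. Luo and L.-H. Tang, Phys. Rev. E \textbf{92}, 042137 (2015).
\bibitem{akimoto} T. Akimoto and K. Saito, Exact results for first-passage-time statistics in biased quenched trap models, arXiv:1901.00624.
\bibitem{chechkin02} A. V. Chechkin, R. Gorenflo, and I. M. Sokolov, Phys. Rev. E \textbf{66}, 046129 (2002).
\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971).
\bibitem{chandra} S. Chandrasekhar, Rev. Mod. Phys. \textbf{15}, 1 (1943).
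\bibitem{port} S. C. Port and C. J. Stone, \emph{Brownian Motion and Classical Potential Theory} (Academic Press, New York, 1978).
\bibitem{deblassie} R. D. DeBlassie, Probab. Theory Relat. Fields \textbf{74}, 1 (1987).
\bibitem{banuelos} R. Ba\~nuelos and R. G. Smits, Probab. Theory Relat. Fields \textbf{108}, 299 (1997).
\bibitem{hamana} Y. Hamana and H. Matsumoto, Trans. Amer. Math. Soc. \textbf{365}, 5237 (2013); and arXiv:1401.1296.
\bibitem{kac} I. S. Kac and M. G. Krein, Amer. Math. Soc. Transl. Ser. 2 \textbf{103}, 19 (1974).
\bibitem{hoeffding} W. Hoeffding, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).
\bibitem{azuma} K. Azuma, T\^ohoku Math. J. \textbf{19}, 357 (1967).
\end{thebibliography}

\end{document}
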